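\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\stack}[1]{\cite[Tag #1]{Stacks}}
\newcommand{\mr}[1]{{\mathrm{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\conv}{\mr{conv}}
\newcommand{\dR}{\mr{dR}}
\newcommand{\Alg}{\mr{Alg}^{+}}
\newcommand{\Spec}{\mr{Spec}}
\newcommand{\Spf}{\mr{Spf}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\half}{\frac12}

\newtheorem{theo}[subsubsection]{Theorem}
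\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rema}[subsubsection]{Remark}
\newtheorem{nota}[subsubsection]{Notation}
\newtheorem{cons}[subsubsection]{Construction}
\numberwithin{equation}{section}

\begin{document}
\title{The convergent de Rham comparison without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Addezio identified the cohomology of the convergent stack with the de Rham cohomology of an open tube, for finitely generated isocrystals over a Noetherian base. We prove this comparison over every $p$-complete $p$-torsion free base, for every closed subscheme and every convergent isocrystal. The ambient formal scheme only needs to have, locally, a $p$-basis of any cardinality, whereas formal smoothness is not enough. We also determine what happens at finite level. We find the optimal denominators for integral coefficients, and we show that the comparison holds on each closed tube when the embedding is minimal. Over a perfect field this last condition is also locally necessary.
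\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}

The convergent cohomology of a variety in characteristic $p$ has two classical definitions. Berthelot \cite{Ber86} takes the de Rham cohomology of a tube, while Ogus takes the cohomology of a site and proves that the results agree \cite[Thm.~0.6.6]{Ogu90}. D'Addezio \cite{DA26} has extended the second definition to an arbitrary scheme $X$ over $A/p$, where $A$ is any $p$-complete $p$-torsion free ring. His \textit{convergent stack} $(X/A)_\conv$ is the colimit over $m$ of the functors
$$(X/A)^{(m)}_\conv\colon B\mapsto X(B/N_m(B)),\qquad N_m(B)=\{b\in B\mid b^{p^m}\in pB\},$$
on $p$-complete $p$-torsion free $A$-algebras.

The de Rham comparison of \cite[Thm.~1.1.2, Cor.~4.5.5]{DA26} is less general than this definition. It requires that $A$ be Noetherian, that $X$ be closed in a smooth quasi-compact formal scheme, and that the isocrystal be finitely generated. Our first result removes all these finiteness conditions. We write $[X]^{(m)}$ for the closed tube of radius $p^{-1/p^m}$ and put
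$$R\Gamma_\dR(]X[,\calM)\coloneqq R\lim_m R\Gamma_\dR([X]^{(m)},\calM).$$
In the setting of \cite{DA26} this is the de Rham cohomology of the adic space $]X[$ (Remark \ref{Adic:r}).

\begin{theo}[Theorem \ref{Comparison:t}]\label{IntroA:t}
Let $A$ be a $p$-complete $p$-torsion free ring and let $\fY$ be a $\Zp$-flat $p$-adic formal scheme over $A$. Suppose that $\fY$ is smooth over $A$ or, more generally, that it locally has a $p$-basis over $A$, possibly infinite. Let $X$ be any closed subscheme of $\fY\otimes\Fp$ and $\calM$ any convergent isocrystal of $X$ over $A$. Then the comparison morphism
$$R\Gamma((X/A)_\conv,\calM)\to R\Gamma_\dR(]X[,\calM)$$
is a quasi-isomorphism.
\end{theo}

Every affine scheme embeds into an affine space of possibly infinite dimension, so the theorem applies locally to every scheme over $A/p$. It also applies to bases such as $\calO_{\mathbb{C}_p}$ and perfectoid rings. For flat isocrystals we extend it to all regular morphisms of Noetherian rings (Theorem \ref{Regular:t}). One might hope to allow every formally smooth $\fY$. This is false, already for $\fY$ formally \'etale over $\Zp$ (Proposition \ref{Counter:p}).

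\medskip

We deduce Theorem \ref{IntroA:t} from a statement at finite level with integral coefficients. Between the levels $m$ and $m+1$ we insert a level $m+\half$, defined by asking that $b^{p^m}$ have divided powers. For every level $\ell$ and every crystal $\calM$, on which $p$ need not be invertible, there is an exact triangle
$$R\Gamma((X/A)^{(\ell)}_\conv,\calM)\xrightarrow{\ c_\ell\ }R\Gamma_\dR([X]^{(\ell)},\calM)\to Q_\ell(\calM).$$

\begin{theo}[Theorem \ref{Half:t}, Propositions \ref{Upper:p} and \ref{Lower:p}]\label{IntroB:t}
Let $A$, $\fY$, $X$ be as in Theorem \ref{IntroA:t}, let $\calM$ be a crystal, and let $i\geq 0$.
\begin{enumerate}
\item For $m\geq0$, the group $H^i(Q_{m+\half}(\calM))$ is killed by $p^{m(i+1)}$, and by $p^{mi}$ if $\calM$ is torsion free.
\item If $\fY$ is affine with a $p$-basis and $m\geq1$, the map $H^i(Q_{m+1}(\calM))\to H^i(Q_m(\calM))$ is killed by $p^{(m-1)(i+1)}$, and by $p^{(m-1)i}$ if $\calM$ is torsion free.
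\end{enumerate}
All four exponents are optimal, for every $p$, $m$ and $i$.
\end{theo}

For isocrystals, $c_\ell$ is therefore a quasi-isomorphism at every half-integer level. At integer levels this can fail, because the Poincar\'e lemma is false on a closed disc. We can say exactly when it fails. Call the embedding \textit{minimal} if $X$ and $\fY\otimes\Fp$ have the same cotangent space over $A/p$ at every point of $X$.

\begin{theo}[Theorem \ref{Minimal:t} and Proposition \ref{Converse:p}]\label{IntroC:t}
Let $\fY$ be smooth over $A$, let $X\hookrightarrow\fY\otimes\Fp$ be a closed immersion of finite presentation, and let $m\geq1$. If the embedding is minimal, then $c_m$ is a quasi-isomorphism for every convergent isocrystal. Conversely, suppose that $A=W(k)$ for a perfect field $k$ and that $c_m$ is a quasi-isomorphism for the constant isocrystal on every affine open of $\fY$. Then the embedding is minimal.
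\end{theo}

In particular, when $X$ is smooth over $A/p$, each stack $(X/A)^{(m)}_\conv$ with $m\geq1$ already computes convergent cohomology (Corollary \ref{Smooth:c}).

\medskip

Besides \cite{Ogu90} and \cite{DA26}, the closest comparison theorems that we know concern the overconvergent theory. Le Stum \cite{LS22} treats constructible coefficients on locally Noetherian formal schemes, and Qin \cite{Qin26} treats solid coefficients on schemes of finite type over a field.

Several of our tools are borrowed. The half-integer levels are a torsion free form of Berthelot's divided powers of level $m$ \cite{Ber96}. In the finite type setting it is known that the de Rham complex computes crystalline cohomology of level $m$ up to isogeny, and that letting $m$ grow leads to the cohomology of tubes; see \cite{LSQ01}, \cite{Ber12} and \cite{Miy15}. We construct $c_\ell$ by Grothendieck's linearisation, as in \cite[\S6]{BO78}. The use of $p$-bases in crystalline theory goes back to \cite{BM90}; see also \cite{Dri22}. Our counterexample uses a version of a ring of Gabber and Bhatt \cite{Bha}.

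\subsection{Further directions}
Two questions are left open. We do not know whether flatness of the isocrystal is needed in Theorem \ref{Regular:t}. Also, for $\fY$ not affine we do not determine the best exponents in Theorem \ref{IntroB:t}(2). They lie between those of (2) and those of (1), since the transition map factors through level $m+\half$.

\subsection*{Overview of the paper}
In \S\ref{sec:levels} we introduce the half-integer levels, recall $p$-bases, and prove that every crystal is acyclic on enlargements (Proposition \ref{Acyclic:p}). In \S\ref{sec:comparison} we construct the comparison morphism, prove Theorem \ref{IntroA:t}, and discuss more general ambient spaces. In \S\ref{sec:integer} we study the integer levels and complete the proofs of Theorems \ref{IntroB:t} and \ref{IntroC:t}.

\section{Levels and coefficients}\label{sec:levels}
This section contains the definitions, a lifting lemma and an acyclicity result. We work in a fixed universe. All completions are classical $p$-adic completions. We fix a $p$-complete $p$-torsion free ring $A$ and, following \cite{DA26}, write $\Alg_A$ for the category of $p$-complete $p$-torsion free $A$-algebras. An \textit{\'etale covering} in $\Alg_A$ is a family of morphisms $B\to B_i$ which is an \'etale covering modulo $p$, and hence modulo every $p^n$.

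\subsection{Half-integer levels}

\begin{defi}
A \textit{level} is an element $\ell$ of $\{\half,1,\frac32,2,\dots\}$. For integers $m$ and $n\geq0$ put
$$w_m(n)\coloneqq\lfloor n/p^m\rfloor\quad(m\geq1),\qquad w_{m+\half}(n)\coloneqq v_p\bigl(\lfloor n/p^m\rfloor!\bigr)\quad(m\geq0).$$
When $\ell$ is understood, we write $e_n(\xi)\coloneqq\xi^n/p^{w_\ell(n)}$. Since $w_\ell$ is superadditive,
$$D_\ell\coloneqq\bigoplus_{n\geq0}\Zp\, e_n(\xi)$$
is a subring of $\Qp[\xi]$. For $B\in\Alg_A$ we set
$$N_\ell(B)\coloneqq\{b\in B\mid e_n(b)\in B\text{ for all }n\}=\Hom_{\Zp\text{-alg}}(D_\ell,B).$$
For integer levels this is the ideal recalled in the introduction.
\end{defi}

\begin{lemm}\label{Levels:l}
\begin{enumerate}
\item The sets $N_\ell(B)$ form an increasing sequence of ideals containing $p$. We have $b\in N_{\ell+1}(B)$ if and only if $b^p\in N_\ell(B)$.
\item For $n\geq1$ we have $de_n=\gamma_ne_{n-1}d\xi$ with $\gamma_n\in\Zp$. If $\ell=m+\half$, then $\gamma_n$ divides $p^m$.
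\end{enumerate}
\end{lemm}
\begin{proof}
The equivalence in (1) follows from the definitions. The set $N_\half(B)$ consists of the $b$ such that $b^n/n!\in B$ for all $n$. It is an ideal by the binomial formula, and $pB\subseteq N_\half(B)\subseteq N_1(B)$. Taking inverse images under the powers of the Frobenius of $B/p$ gives (1).

For (2), we have $v_p(\gamma_n)=v_p(n)+w_\ell(n-1)-w_\ell(n)$. Let $\ell$ be $m$ or $m+\half$. If $p^m\nmid n$, this valuation is $v_p(n)<m$. If $n=p^mq$, it is $v_p(n)-1\geq0$ for $\ell=m$, and $v_p(n)-v_p(q)=m$ for $\ell=m+\half$.
\end{proof}

\begin{defi}
For a scheme $X$ over $A/p$, let $\calX_\ell=(X/A)^{(\ell)}_\conv$ be the functor sending $B\in\Alg_A$ to the set of $A$-morphisms $x\colon\Spec(B/N_\ell(B))\to X$. A pair $(B,x)$ is an \textit{enlargement of level $\ell$}. We write morphisms of enlargements in the direction of ring maps. With the \'etale coverings, enlargements form a site, also denoted by $\calX_\ell$. (This does not require the functor $\calX_\ell$ to be a sheaf.) Its structure sheaf is $\calO^+\colon B\mapsto B$. The integer levels are cofinal, so
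$$\calX\coloneqq\mr{colim}_\ell\,\calX_\ell=(X/A)_\conv.$$
\end{defi}

\begin{lemm}[cf. {\cite[Lem.~2.2.2]{DA26}}]\label{Limit:l}
For every abelian sheaf $\calF$ on $\calX$ we have $R\Gamma(\calX,\calF)=R\lim_\ell R\Gamma(\calX_\ell,\calF)$.
\end{lemm}
\begin{proof}
In the topos of $\calX$, the sheaf $\Z$ is the sequential colimit of the free abelian sheaves $\Z[\calX_\ell]$. Apply $R\Hom(-,\calF)$ to the telescope sequence $0\to\bigoplus\Z[\calX_\ell]\to\bigoplus\Z[\calX_\ell]\to\Z\to0$.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-bases}

\begin{defi}
Let $R\in\Alg_A$. A family $(t_s)_{s\in S}$ of elements of $R$ makes $R$ an algebra over $P\coloneqq A[T_s\mid s\in S]$. The family is a \textit{$p$-basis} over $A$ if the relative Frobenius
$$R/p\otimes_{P/p,F}P/p\to R/p,\qquad r\otimes a\mapsto r^pa,$$
is bijective.
\end{defi}

\'Etale coordinates form a $p$-basis, and a $p$-basis remains one on every affine open of $\Spf(R)$. Other examples are the variables of a completed polynomial algebra of any dimension and, over $\Zp$, the variables of $W(k)[[t_1,\dots,t_d]]$ for a perfect ring $k$ and $d\geq0$.

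\begin{lemm}\label{Lifting:l}
Let $(t_s)$ be a $p$-basis of $R$. Then $P/p^n\to R/p^n$ is formally \'etale for every $n$, so that $\Omega^1_{R/A}/p^n$ is free on the $dt_s$. If $B\in\Alg_A$ is a $P$-algebra, every $P$-algebra morphism $R\to B/N_\ell(B)$ lifts uniquely to a $P$-algebra morphism $R\to B$.
\end{lemm}
\begin{proof}
Let $C$ be a $P/p$-algebra and $J\subseteq C$ an ideal killed by $F^m$. Raising to the power $p^m$ gives a ring map $\psi\colon C/J\to C$. The iterated relative Frobenius identifies $R/p$ with $R/p\otimes_{P/p,F^m}P/p$. Hence a $P$-algebra map $g\colon R/p\to C/J$ has exactly one lift to $C$, namely $r^{p^m}a\mapsto\psi(g(r))a$.

Next, let $R'\to R$ be a surjection of $P$-algebras whose kernel $N$ satisfies $N^2=pN=0$. As $R$ is torsion free, $N\cap pR'=0$, so $R'=R\times_{R/p}R'/p$. By the first paragraph, $R'\to R$ has a unique $P$-algebra section. By pullback and d\'evissage, $P/p^n\to R/p^n$ is formally \'etale. For the last assertion, lift first to $B/p$ by the first paragraph, and then to each $B/p^n$.
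\end{proof}

\subsection{Crystals}

\begin{defi}
A \textit{crystal} on $\calX_\ell$ or $\calX$ is a sheaf of $\calO^+$-modules $\calM$ such that $\calM(B)\otimes_BB'\iso\calM(B')$ for every morphism of enlargements $B\to B'$. It is \textit{torsion free} if every $\calM(B)$ is $p$-torsion free, and an \textit{isocrystal} if $p$ acts invertibly. The isocrystals on $\calX$ are the convergent isocrystals of \cite[Def.~2.4.1]{DA26}. We use the same letter for a crystal and its restrictions to lower levels.
\end{defi}

If $N$ is a $p$-complete $p$-torsion free module over an enlargement $B$, the split square-zero extension $B\oplus N$ is again an enlargement, and
\begin{equation}\label{Split:eq}
\calM(B\oplus N)=\calM(B)\oplus(\calM(B)\otimes_BN).
\end{equation}
For non-Noetherian $B$, an \'etale covering is only known to be flat modulo each $p^n$, so flat descent does not apply directly to $\calM(B)$. The identity \eqref{Split:eq} provides a substitute.

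\begin{prop}\label{Acyclic:p}
Let $\calM$ be a crystal, $B$ an enlargement, and $N$ a $p$-complete $p$-torsion free $B$-module. Then $B'\mapsto\calM(B)\otimes_B(N\cotimes_BB')$ is a sheaf on the small \'etale site of $B$, with no higher cohomology.
\end{prop}
\begin{proof}
Write $M=\calM(B)$. Every covering has a finite refinement, which has the same \v{C}ech complex as a covering $B\to B^0$ with one member. Let $B^\bullet$ be its completed \v{C}ech nerve and put $C^\bullet=N\cotimes_BB^\bullet$. By Cartan's criterion \stack{03F9}, it suffices to prove, for all such $B$, $N$ and $B^0$, that $M\otimes_BC^\bullet$ is a resolution of $M\otimes_BN$.

The sheaf axiom at $B\oplus N'$ and \eqref{Split:eq} show that
\begin{equation}\label{Inj:eq}
M\otimes_BN'\to M\otimes_B(N'\cotimes_BB^0)\quad\text{is injective}
\end{equation}
for every $p$-complete $p$-torsion free $B$-module $N'$.

By flat descent modulo $p^n$ and passage to the limit, $C^\bullet$ is a resolution of $N$. Its modules of cocycles $Z^j$ are closed and saturated, hence $p$-complete and torsion free. The sequences
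\begin{equation}\label{Cocycles:eq}
0\to Z^j\to C^j\to Z^{j+1}\to0
\end{equation}
remain exact modulo $p^n$, and therefore after $-\cotimes_BB^0$. The augmented complex $(N\to C^\bullet)\cotimes_BB^0$ is contractible, so $Z^j\cotimes_BB^0\to C^j\cotimes_BB^0$ is split injective. Together with \eqref{Inj:eq} for $N'=Z^j$, this shows that $M\otimes_BZ^j\to M\otimes_BC^j$ is injective. Thus the sequences \eqref{Cocycles:eq} remain exact after $M\otimes_B-$.
\end{proof}

\section{The de Rham comparison}\label{sec:comparison}
In this section we construct $c_\ell$ and prove Theorem \ref{IntroA:t}. Let $\fY$ be a $\Zp$-flat $p$-adic formal scheme over $A$, and $X$ a closed subscheme of $\fY\otimes\Fp$. We assume throughout that $\Omega^1_{R/A}/p^n$ is flat over $R/p^n$ for every affine open $\Spf(R)\subseteq\fY$ and every $n$. By Lemma \ref{Lifting:l}, this holds if $\fY$ locally has a $p$-basis.

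\subsection{Tubes and linearisation}

\begin{cons}\label{Envelope:c}
Let $\Spf(R)\subseteq\fY$ be an affine open, $B\in\Alg_A$, and $J\subseteq B\otimes_AR$ an ideal. Consider the graded subring of $(B\otimes_A\Omega^\bullet_{R/A})[\frac1p]$ generated by the image of $B\otimes_A\Omega^\bullet_{R/A}$ and the elements $e_n(a)$ with $a\in J$. By Lemma \ref{Levels:l}(2) it is stable under the $B$-linear differential. We denote its degreewise completion by $E^\bullet_\ell(B,J)$.

The ring $E^0_\ell(B,J)$ is initial among the $B\otimes_AR$-algebras $B'\in\Alg_A$ in which $J$ maps into $N_\ell(B')$. Moreover,
$$E^j_\ell(B,J)=E^0_\ell(B,J)\cotimes_R\Omega^j_{R/A}.$$
Indeed, before completion the left side is the quotient of the right side by its $p$-power torsion. This torsion dies in the completed right side, which is torsion free by our flatness assumption.
\end{cons}

\begin{cons}\label{Tube:c}
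Let $I\subseteq R$ be the ideal of $X$. We put $E^\bullet_\ell\coloneqq E^\bullet_\ell(A,I)$ and $E_\ell\coloneqq E^0_\ell$. The ring $E_\ell$ is an enlargement of level $\ell$. By the universal property, the $\Spf(E_\ell)$ glue to a formal scheme $[X]^{(\ell)}$, affine over $\fY$. For integer levels this is the tube of \cite[Cons.~3.1.1]{DA26}.

Let $\calM$ be a crystal on $\calX_\ell$. Square-zero elements lie in $N_\ell$, so the two ring maps $p_0=1$ and $p_1=1+d$ from $E_\ell$ to $E_\ell\oplus E^1_\ell$ are morphisms of enlargements. As in \cite[Cons.~4.3.1]{DA26}, they define a connection
$$\nabla\coloneqq p_1^*-p_0^*\colon\calM(E_\ell)\to\calM(E_\ell)\otimes_{E_\ell}E^1_\ell,$$
which extends to $\calM(E_\ell)\otimes_{E_\ell}E^\bullet_\ell$ by the Leibniz rule. We shall see in Proposition \ref{Linearisation:p} that $\nabla^2=0$. By Proposition \ref{Acyclic:p}, as $R$ varies we obtain a complex $\mr{DR}_\ell(\calM)$ of Zariski sheaves on $\fY$, whose terms are acyclic on affine opens. We set
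$$R\Gamma_\dR([X]^{(\ell)},\calM)\coloneqq R\Gamma(\fY,\mr{DR}_\ell(\calM)).$$
\end{cons}

\begin{rema}\label{Adic:r}
Suppose that $\fY$ is smooth and $I=(p,f_1,\dots,f_h)$. The generic fibre of $\Spf(E_m)$ is the rational subset $\{|f_k|^{p^m}\leq|p|\}$, and the open tube $]X[$ is the increasing union of these subsets. If $A$ is Noetherian and the modules $\calM(E_m)$ are finitely generated over $E_m[\frac1p]$, they define a coherent module with connection on $]X[$. By Tate acyclicity, its de Rham cohomology is $R\lim_mR\Gamma_\dR([X]^{(m)},\calM)$. Thus Theorem \ref{IntroA:t} contains \cite[Cor.~4.5.5]{DA26}.
\end{rema}

\begin{cons}\label{Linearisation:c}
Call an enlargement $(B,x)$ of level $\ell$ \textit{small} if $x$ factors through an affine open $\Spf(R)$ of $\fY$. Let $J$ be the kernel of the resulting surjection $B\otimes_AR\to B/N_\ell(B)$, and put
$$L^\bullet_\ell(B)\coloneqq E^\bullet_\ell(B,J),\qquad L_\ell(B)\coloneqq L^0_\ell(B).$$
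The $B$-algebra $L_\ell(B)$ represents the functor
\begin{equation}\label{Fibre:eq}
B'\mapsto\{z\in\fY(B')\mid z\equiv x\bmod N_\ell(B')\}
\end{equation}
on $\Alg_B$. It is therefore the coproduct of the enlargements $B$ and $E_\ell$. We write $z$ for the tautological point and for the induced map $E^\bullet_\ell\to L^\bullet_\ell(B)$.

By \eqref{Fibre:eq}, the complex $L_\ell^\bullet(B)$ does not depend on the affine open: its terms are the completed pullbacks $z^*\Omega^j_{\fY/A}$, and the differentials can be compared locally on $B$. For a crystal $\calM$ we put
$$\calL^\bullet_\ell(\calM)(B)\coloneqq\calM(B)\otimes_BL^\bullet_\ell(B),$$
with differential $1\otimes d$. There is an evident augmentation $\calM\to\calL^\bullet_\ell(\calM)$.
\end{cons}

\begin{prop}\label{Linearisation:p}
Each $\calL^j_\ell(\calM)$ extends uniquely to a sheaf on $\calX_\ell$, and has no higher cohomology on small enlargements. If $\fY$ is affine, pullback by $z$ gives isomorphisms
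$$\calM(E_\ell)\otimes_{E_\ell}E^j_\ell\iso R\Gamma(\calX_\ell,\calL^j_\ell(\calM)),$$
which carry $\nabla$ to $1\otimes d$.
\end{prop}
\begin{proof}
We drop $\ell$ from $E$, $L$ and $\calL$. If $B\to B'$ is \'etale, then $L(B)\cotimes_BB'$ is torsion free and has the universal property of $L(B')$. Hence $L^j(B')=L^j(B)\cotimes_BB'$. The first assertion follows from Proposition \ref{Acyclic:p}, since every enlargement is covered by small ones.

If $\fY$ is affine, all enlargements are small, so we may compute the cohomology of $\calL^j(\calM)$ in the category of presheaves. For a presheaf $\calF$ on the category of enlargements under $E$, put $\pi_*\calF(B)\coloneqq\calF(L(B))$. The functor $\pi_*$ is exact. It is right adjoint to restriction, so it preserves injectives and $\Gamma(\calX_\ell,\pi_*\calF)=\calF(E)$. It follows that
\begin{equation}\label{Induced:eq}
R\Gamma_{\mr{presheaf}}(\calX_\ell,\pi_*\calF)=\calF(E).
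\end{equation}
Take $\calF(B)=\calM(B)\otimes_B(B\cotimes_R\Omega^j_{R/A})$. Then $\pi_*\calF=\calL^j(\calM)$ by the crystal property, which gives the isomorphism.

Finally, the $B$-algebra maps $q_0=1$ and $q_1=1+d$ from $L(B)$ to $L(B)\oplus L^1(B)$ satisfy $q_iz=zp_i$. On $\calM(L(B))=\calM(B)\otimes_BL(B)$ we have $q_1^*-q_0^*=1\otimes d$. So $(1\otimes d)z^*=z^*\nabla$ in degree $0$, and in all degrees by the Leibniz rule.
\end{proof}

\begin{cons}
Let $u$ be the projection from the topos of $\calX_\ell$ to the Zariski topos of $\fY$, given by $u_*\calF(\fU)=\Gamma(((X\cap\fU)/A)^{(\ell)}_\conv,\calF)$. By Proposition \ref{Linearisation:p}, the augmentation induces a morphism
$$Ru_*\calM\to Ru_*\calL^\bullet_\ell(\calM)=\mr{DR}_\ell(\calM).$$
The \textit{comparison morphism} $c_\ell$ is obtained by applying $R\Gamma(\fY,-)$. Its cone is
$$Q_\ell(\calM)\coloneqq R\Gamma\bigl(\calX_\ell,\mr{Cone}(\calM\to\calL^\bullet_\ell(\calM))\bigr).$$
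The construction is functorial in $\calM$ and in the pair $(X,\fY)$. For $\ell'\geq\ell$, the inclusion of the functors \eqref{Fibre:eq} gives transitive maps $L^\bullet_{\ell'}(B)\to L^\bullet_\ell(B)$. Hence, for a crystal on $\calX$, the $c_\ell$ form a morphism in the derived category of towers.
\end{cons}

\subsection{The Poincar\'e lemma}
We need a Poincar\'e lemma whose denominator does not depend on the number of variables. It must also be given by a linear homotopy, so that it survives tensoring with an arbitrary module.

Let $K_\ell$ be the complex $D_\ell\to D_\ell\,d\xi$. It is graded by giving $\xi$ and $d\xi$ weight $1$, and its part of weight $0$ is $\Zp$. For any such graded complex $K=\Zp\oplus\bigoplus_{n\geq1}K(n)$ and any set $S$, let $K^{\otimes S}$ be the colimit of the tensor powers indexed by the finite subsets of $S$. Thus
\begin{equation}\label{Weights:eq}
K^{\otimes S}=\Zp\oplus\bigoplus_{0\neq\alpha\in\mathbb{N}^{(S)}}\ \bigotimes_{\alpha_s\neq0}K(\alpha_s).
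\end{equation}

\begin{lemm}\label{Poincare:l}
Suppose that $\fY=\Spf(R)$ has a $p$-basis $(t_s)_{s\in S}$. Let $(B,x)$ be an enlargement of level $\ell$ and choose lifts $b_s\in B$ of the $x(t_s)$. Then $\xi_s\mapsto z(t_s)-b_s$ defines an isomorphism
$$B\cotimes_{\Zp}K_\ell^{\otimes S}\iso L^\bullet_\ell(B).$$
In particular, $B\to L^\bullet_\ell(B)$ is a split injection of complexes, and there is a morphism of enlargements $E_\ell\to B$. If $\ell=m+\half$, multiplication by $p^m$ on $L^\bullet_\ell(B)/B$ is $B$-linearly homotopic to zero.
\end{lemm}
\begin{proof}
By Lemma \ref{Lifting:l}, the map $z\mapsto(z(t_s)-b_s)_s$ identifies the set \eqref{Fibre:eq} with $N_\ell(B')^S$. This functor is represented by $B\cotimes D_\ell^{\otimes S}$, which gives the isomorphism in degree $0$. It follows in all degrees because $\Omega^1_{R/A}/p^n$ is free on the $dt_s$. Setting $\xi_s=0$ gives the splitting and the morphism $E_\ell\to B$.

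If $\ell=m+\half$, then $K_\ell(n)$ is the complex $\Zp\xrightarrow{\gamma_n}\Zp$, on which $p^m$ is homotopic to zero by Lemma \ref{Levels:l}(2). In each summand of \eqref{Weights:eq} indexed by $\alpha\neq0$, apply this homotopy to a single tensor factor. The direct sum of these homotopies extends to the completed tensor product with $B$.
\end{proof}

\begin{theo}\label{Half:t}
Suppose that $\fY$ locally has a $p$-basis, and let $\calM$ be a crystal of level $\ell=m+\half$. Then $Q_\ell(\calM)$ has no cohomology in negative degrees, and $H^i(Q_\ell(\calM))$ is killed by $p^{m(i+1)}$ for $i\geq0$. If $\calM$ is torsion free, it is killed by $p^{mi}$. If $\calM$ is an isocrystal, $c_\ell$ is a quasi-isomorphism.
\end{theo}
\begin{proof}
By Lemma \ref{Poincare:l}, the augmentation is injective and the cohomology sheaves $\mathcal{H}^b$ of $\calL^\bullet_\ell(\calM)/\calM$ are killed by $p^m$. In the spectral sequence
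$$H^a(\calX_\ell,\mathcal{H}^b)\Rightarrow H^{a+b}(Q_\ell(\calM)),$$
only the terms with $0\leq b\leq i$ contribute to degree $i$. This gives the first bound. If $\calM$ is torsion free, so is $\calM(B)\otimes_B(L_\ell(B)/B)$, by \eqref{Split:eq}. Then $\mathcal{H}^0=0$, which gives the second bound. For an isocrystal, $p$ is invertible on $Q_\ell(\calM)$, so this complex is acyclic.
\end{proof}

\begin{theo}\label{Comparison:t}
Suppose that $\fY$ locally has a $p$-basis. For every convergent isocrystal $\calM$, the morphisms $c_\ell$ induce a quasi-isomorphism
$$R\Gamma((X/A)_\conv,\calM)\iso R\Gamma_\dR(]X[,\calM).$$
\end{theo}
\begin{proof}
By Lemma \ref{Limit:l}, the morphism is $R\lim_\ell c_\ell$. Both the integer and the half-integer levels are cofinal, so Theorem \ref{Half:t} applies.
\end{proof}

\subsection{Beyond \texorpdfstring{$p$}{p}-bases}
The uniform denominator in Lemma \ref{Poincare:l} allows us to pass to filtered colimits. Call an isocrystal \textit{flat} if every enlargement is covered by enlargements $B$ for which $\calM(B)$ is flat over $B[\frac1p]$. Locally free isocrystals are flat.

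\begin{theo}\label{Regular:t}
Suppose that $\fY$ is covered by affine opens $\Spf(R)$ such that $R$ is the completion of a filtered colimit of algebras $R_\lambda\in\Alg_A$ with $p$-bases. Then the conclusion of Theorem \ref{Comparison:t} holds for every flat convergent isocrystal. This applies in particular when $A\to R$ is a regular morphism of Noetherian rings.
\end{theo}
\begin{proof}
The module $\Omega^1_{R/A}/p^n$ is a filtered colimit of free modules, so it is flat. Let $\ell=m+\half$ and let $B$ be an enlargement over $\Spf(R)$. Let $L^\bullet_\lambda$ be the complex of Construction \ref{Linearisation:c} attached to $R_\lambda\to B/N_\ell(B)$. The completed colimit of the $L^0_\lambda$ is torsion free and represents \eqref{Fibre:eq}. Hence $L^\bullet_\ell(B)/p^n=\mr{colim}_\lambda L^\bullet_\lambda/p^n$.

Put $C=\mr{Cone}(B\to L^\bullet_\ell(B))$. By Lemma \ref{Poincare:l}, the cohomology of each $C/p^n$ is killed by $p^m$. By the Milnor sequence, that of $C$ is killed by $p^{2m}$. So $C[\frac1p]$ is exact, and it remains exact after tensoring with a flat module. Therefore $Q_\ell(\calM)=0$, and we conclude by Lemma \ref{Limit:l}.

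By Popescu's theorem, a regular morphism of Noetherian rings is a filtered colimit of standard smooth ones \cite[Tags 07GC and 07CI]{Stacks}. These have \'etale coordinates, so their completions have $p$-bases.
\end{proof}

\begin{prop}\label{Counter:p}
There is $R\in\Alg_{\Zp}$, with $R/p^n$ formally \'etale over $\Z/p^n$ for every $n$, such that for $\fY=\Spf(R)$ and $X=\Spec(R/p)$ the map
$$H^0((X/\Zp)_\conv,\calO^+[\tfrac1p])\to H^0_\dR(]X[,\calO^+[\tfrac1p])$$
is not injective.
\end{prop}
\begin{proof}
We use a version of the ring in \cite{Bha}. Let $\Lambda$ be the monoid of locally constant functions from the Cantor set to $\Z[\frac1p]_{\geq0}$, and write $T^\lambda$ for the monomials of $\Zp[\Lambda]$. Let $J_m$ be the ideal spanned by the $T^\lambda$ with $\max\lambda\geq p^m$, and let $R_m$ be the completion of the free $\Zp$-module $\Zp[\Lambda]/J_m$. Every nonempty clopen set is a disjoint union of two such sets, so $J_m^2=J_m$.

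The ring $\Fp[\Lambda]$ is perfect, so the completion of $\Zp[\Lambda]$ has an empty $p$-basis. A quotient by an idempotent ideal is formally \'etale. By Lemma \ref{Lifting:l}, the ring $R\coloneqq R_0$ is thus formally \'etale modulo each $p^n$. All the tubes of $X$ in $\fY$ equal $\fY$, and their rational de Rham complex is $R_0[\frac1p]$.

By Lemma \ref{Lifting:l} again, $\calX_m(B)$ is the set of maps $\Zp[\Lambda]\to B$ sending $J_0$ into $N_m(B)$, that is, sending $J_m$ into $pB$. As $J_m$ is idempotent and $B$ is separated, such a map kills $J_m$. So $\calX_m=\Spf(R_m)$, and the map in the statement is the projection $\lim_mR_m[\frac1p]\to R_0[\frac1p]$. The monomial attached to the constant function $1$ lies in its kernel, and is nonzero in $R_1[\frac1p]$.
\end{proof}

\section{The comparison at integer levels}\label{sec:integer}
We first complete the proof of Theorem \ref{IntroB:t}. We then compute the group cohomology of a closed disc, which is finite dimensional although its de Rham cohomology is not. This computation leads to Theorem \ref{IntroC:t}.

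\subsection{Optimal denominators}

\begin{prop}\label{Upper:p}
Suppose that $\fY$ is affine with a $p$-basis. Let $m\geq1$ and let $\calM$ be a crystal of level $m+1$. The map $H^i(Q_{m+1}(\calM))\to H^i(Q_m(\calM))$ is killed by $p^{(m-1)(i+1)}$, and by $p^{(m-1)i}$ if $\calM$ is torsion free.
\end{prop}
\begin{proof}
Write $\int$ for the primitive without constant term, and put
$$D'\coloneqq D_{m+1}+p^{m-1}{\textstyle\int}D_{m+1},\qquad K'\coloneqq[D'\to D_{m+1}\,d\xi].$$
We claim that $D'\subseteq D_m$. This amounts to the inequalities
$$w_{m+1}(n-1)+v_p(n)-m+1\leq w_m(n)\qquad(n\geq1).$$
They are clear if $p^m\nmid n$. If $n=p^mq$, we need $\lfloor(q-1)/p\rfloor+v_p(q)+1\leq q$. This is clear if $p\nmid q$. If $q=pq'$, the left side is $q'+v_p(q')+1\leq2q'\leq q$. Hence $K_{m+1}\subseteq K'\subseteq K_m$.

Let $B$ be an enlargement of level $m$ and $a\in N_m(B)$. The translation $\xi\mapsto\xi+a$ preserves $B\otimes D_m$ and $B\otimes D_{m+1}$, because $(\xi+a)^{p^m}\equiv\xi^{p^m}$ modulo $pB[\xi]$. It also preserves $B\otimes D'$. Indeed, if $h=p^{m-1}\int g$ with $g\in B\otimes D_{m+1}$, then
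$$h(\xi+a)=h(a)+p^{m-1}{\textstyle\int}g(\xi+a),$$
and $h(a)\in B$ because $h\in B\otimes D_m$.

It follows that the subcomplex $L'^{\,\bullet}(B)\coloneqq B\cotimes K'^{\,\otimes S}$ of $L^\bullet_m(B)$ does not depend on the lifts $b_s$ chosen in Lemma \ref{Poincare:l}. It is therefore functorial in $B$. By Proposition \ref{Acyclic:p} it defines a complex of sheaves
$$\mathcal{K}^\bullet\colon B\mapsto\calM(B)\otimes_B(L'^{\,\bullet}(B)/B)$$
on $\calX_m$. The transition map factors as $Q_{m+1}(\calM)\to R\Gamma(\calX_m,\mathcal{K}^\bullet)\to Q_m(\calM)$.

On each $K'(n)$ with $n\geq1$, the operator $p^{m-1}\int$ is a homotopy from $p^{m-1}$ to zero. By \eqref{Weights:eq}, the cohomology sheaves of $\mathcal{K}^\bullet$ are killed by $p^{m-1}$. We conclude as in Theorem \ref{Half:t}.
\end{proof}

\begin{prop}\label{Lower:p}
The exponents in Theorem \ref{Half:t} and Proposition \ref{Upper:p} are attained with $A=\Zp$, with $\fY$ a formal torus and $X=\fY\otimes\Fp$, and with $\calM$ equal to $\calO^+$ or $\calO^+/p^n$.
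\end{prop}
\begin{proof}
Let $\fY$ be the completion of $\mathbb{G}_{\mr{m}}^i$. All the tubes equal $\fY$. The form $\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_i}{t_i}$ defines compatible classes $\omega_\ell\in H^i(Q_\ell(\calO^+))$, which are torsion by Theorem \ref{Half:t}. Write $\ell=\ell_0+k$ with $\ell_0\in\{\half,1\}$ and $k\in\mathbb{N}$. Thus $k=m$ for $\ell=m+\half$, and $k=m-1$ for $\ell=m$. For the torsion free bounds, it suffices to show that the order of $\omega_\ell$ is divisible by $p^{ki}$.

By Lemma \ref{Levels:l}(1), raising to the power $p^k$ gives an injection $B/N_\ell(B)\to B/N_{\ell_0}(B)$. This defines a monomorphism of functors $\varphi\colon\calX_\ell\to\calX_{\ell_0}$, as in \cite[Cons.~2.4.2]{DA26}. Let $\pi_\ell\colon\fY\to\calX_\ell$ be the natural map and let $\phi\colon\fY\to\fY$ be the finite free map $t_s\mapsto t_s^{p^k}$. Then $\varphi\pi_\ell=\pi_{\ell_0}\phi$. Composition with $\phi$ induces maps $L^\bullet_{\ell_0}(B,\varphi(x))\to L^\bullet_\ell(B,x)$, so
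$$c_\ell\circ\varphi^*=\phi^*\circ c_{\ell_0}.$$

By Lemma \ref{Poincare:l}, the base change of $\pi_\ell$ or of $\pi_{\ell_0}\phi$ to any enlargement is affine, and faithfully flat modulo each $p^n$. In both cases the \v{C}ech nerve therefore gives a resolution of the presheaf $\calO^+$, whose terms are acyclic by the argument for \eqref{Induced:eq}. So the functions on the nerve compute the cohomology of $\calO^+$. The two nerves coincide because $\varphi$ is a monomorphism. Hence $\varphi^*$ is an isomorphism on cohomology, and the image of $H^i(c_\ell)$ lies in the image of $\phi^*$.

If $N\omega_\ell=0$, we deduce that $N\omega=\phi^*(g\omega)+d\eta$ for some function $g$ and some form $\eta$ on $\fY$. Now $\phi^*\omega=p^{ki}\omega$, and the Laurent series $d\eta/\omega$ has no constant term. So $p^{ki}$ divides $N$.

For the general bounds, use the torus of dimension $i+1$. The complex $Q_\ell(\calO^+/p^n)$ is the cone of $p^n$ on $Q_\ell(\calO^+)$. For $n$ large, the torsion class $\omega_{m+1}$ is thus the boundary of a class in $H^i(Q_{m+1}(\calO^+/p^n))$. The image of this class at level $\ell\leq m+1$ has boundary $\omega_\ell$, so it is not killed by any power of $p$ smaller than $p^{k(i+1)}$.
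\end{proof}

\subsection{The cohomology of a closed disc}

\begin{nota}\label{Banach:n}
Fix an integer $m\geq1$ and put $r\coloneqq p^{-1/p^m}$. Choose a real number $r'$ with $r<r'<r^{1/2}$ and put $\rho\coloneqq r'p^{1/(p-1)}$. For $B\in\Alg_{\Zp}$ we view $B[\frac1p]$ as a Banach algebra with unit ball $B$. For $\xi=(\xi_1,\dots,\xi_d)$ we define
$$B\{\xi\}\coloneqq\Bigl\{\sum_\alpha h_\alpha\frac{\xi^\alpha}{\alpha!}\ \Bigm|\ h_\alpha\in B[\tfrac1p],\ |h_\alpha|\rho^{|\alpha|}\to0\Bigr\}.$$
This is a Banach $\Qp$-algebra for the norm $\max_\alpha|h_\alpha|\rho^{|\alpha|}$.
\end{nota}

\begin{lemm}\label{Banach:l}
\begin{enumerate}
\item The $\xi_s$ have spectral radius at most $r'$, and there are continuous inclusions
$$(B\cotimes D_{m+1}^{\otimes d})[\tfrac1p]\subseteq B\{\xi\}\subseteq(B\cotimes D_m^{\otimes d})[\tfrac1p].$$
\item Translation by an element of $N_m(B)^d$ is a continuous automorphism of $B\{\xi\}$.
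\item The de Rham complex of $B\{\xi\}$ in the variables $\xi$ is $B$-linearly homotopy equivalent to $B[\frac1p]$.
\end{enumerate}
\end{lemm}
\begin{proof}
The outer rings in (1) consist of the series converging on the closed polydiscs of radii $r^{1/p}$ and $r$. Since $(|n!|\rho^n)^{1/n}\to r'$ and $r<r'<r^{1/p}$, we get (1). For $a\in N_m(B)$ we have $|a^j|\leq p\,r^j$, hence $|a^j/j!|\leq p\,\rho^j$. So $(\xi_s+a)^n/n!$ has norm at most $p\,\rho^n$, which gives (2). Differentiation and integration in $\xi_s$ shift the basis $\xi^\alpha/\alpha!$, so both are bounded. This gives (3), one variable at a time.
\end{proof}

\begin{cons}
Let $\eta_0,\dots,\eta_n$ be $d$-tuples of variables. Let $B_n$ be the completion of $D_m^{\otimes dn}$ in the variables $\eta_1-\eta_0,\dots,\eta_n-\eta_0$, and put
$$Z^n_d\coloneqq B_n[\tfrac1p],\qquad C^n_d\coloneqq B_n\{\eta_0\}.$$
All the differences $\eta_j-\eta_k$ lie in $N_m(B_n)^d$. By Lemma \ref{Banach:l}(2), the topological algebra $C_d^n$ does not change if another index plays the role of $0$. Substitution of variables thus makes $Z^\bullet_d\subseteq C^\bullet_d$ into cosimplicial Banach algebras. The complex $Z^\bullet_1$ is the complex of analytic cochains of the additive group given by the closed disc of radius $r$.
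\end{cons}

The next proof uses multiplication by an integer on a functorial complex, an idea which we take from the treatment of the Breen--Deligne resolution in \cite[Lecture IV]{Sch19}.

\begin{lemm}\label{Disc:l}
The space $H^j(Z^\bullet_1)$ has dimension $1$ for $j=0,1$ and vanishes for $j\geq2$.
\end{lemm}
\begin{proof}
Consider the bar complex $P_n(\Lambda)=\Z[\Lambda^n]$ as a complex of functors from finitely generated free abelian groups to abelian groups. By Yoneda's lemma, each $P_n$ is projective, and morphisms $P_n\to P_{n'}$ are formal $\Z$-linear combinations of integer matrices. The homology of the complex is $\bigwedge^k\Lambda$ in degree $k$. The endomorphism $[p]$ induced by multiplication by $p$ on $\Lambda$ acts on it by $p^k$.

We claim that $\Theta_j\coloneqq\prod_{k=0}^j([p]-p^k)$ is homotopic to a chain map vanishing in degrees $\leq j$. By induction, $\Theta_{j-1}$ is homotopic to a map $v$ vanishing in degrees $<j$, where $\Theta_{-1}=1$. Then $v$ sends $P_j$ into the cycles, so $([p]-p^j)v$ sends it into the boundaries. By projectivity, this last map equals $dh$ on $P_j$ for some $h\colon P_j\to P_{j+1}$. Subtracting $dh+hd$ proves the claim.

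Integer matrices act on the powers of the disc, so these homotopies act on $Z^\bullet_1$. Hence $\Theta_j$ kills $H^j(Z^\bullet_1)$. Decompose $Z^\bullet_1=Z^\bullet_{\leq j}\oplus Z^\bullet_{>j}$ according to the total degree of monomials. On monomials of degree $n>j$, the operator $\Theta_j$ is the scalar $\prod_{k\leq j}(p^n-p^k)$, whose valuation $j(j+1)/2$ does not depend on $n$. So $\Theta_j$ is invertible on $Z^\bullet_{>j}$, and $H^j(Z^\bullet_{>j})=0$.

Finally, $Z^\bullet_{\leq j}$ is the part of weight $\leq j$ of the complex of polynomial cochains. The latter is the graded dual of the bar complex computing $\mr{Tor}^{\Qp[\partial]}_*(\Qp,\Qp)$. Its cohomology consists of one line in degree and weight $0$ and one line in degree and weight $1$.
\end{proof}

\begin{prop}\label{Contractible:p}
The inclusion $\Qp\to C^\bullet_d$ is a homotopy equivalence of complexes of Banach spaces.
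\end{prop}
\begin{proof}
The cosimplicial space $C^\bullet_d$ is the $d$-th completed tensor power of $C^\bullet_1$. By the Eilenberg--Zilber theorem we may assume $d=1$. The cosimplicial operator $\partial=\sum_k\partial/\partial\eta_k$ is the $B_n$-linear derivative of $B_n\{\eta_0\}$. So we have an exact sequence
$$0\to Z^\bullet_1\to C^\bullet_1\xrightarrow{\ \partial\ }C^\bullet_1\to0.$$
On polynomials, the prism operator
$$(h_\epsilon g)(\eta_0,\dots,\eta_{n-1})=\sum_{k=0}^{n-1}(-1)^kg(\eta_0,\dots,\eta_k,\eta_k+\epsilon,\dots,\eta_{n-1}+\epsilon)$$
is a homotopy between the identity and translation by $\epsilon$. Its derivative at $\epsilon=0$ is a homotopy from $\partial$ to zero. This derivative is built from partial derivatives and codegeneracies, so it extends continuously to $C^\bullet_1$. We obtain exact sequences
$$0\to H^{j-1}(C^\bullet_1)\to H^j(Z^\bullet_1)\to H^j(C^\bullet_1)\to0.$$
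By Lemma \ref{Disc:l}, $H^0(C^\bullet_1)=\Qp$ and $H^j(C^\bullet_1)=0$ for $j>0$. A continuous surjection of Banach spaces over $\Qp$ has a continuous linear section \cite[\S1]{Ser62}. Hence the exact complex $\Qp\to C^\bullet_1$ is contractible.
\end{proof}

\subsection{Minimal embeddings}

\begin{defi}
Let $\fY$ be smooth over $A$ and put $Y=\fY\otimes\Fp$. The embedding $X\hookrightarrow Y$ is \textit{minimal} if $\Omega^1_{Y/A}\otimes k(x)\to\Omega^1_{X/A}\otimes k(x)$ is bijective for every $x\in X$. In \'etale coordinates $t_s$, this means that $\partial f/\partial t_s\in\sqrt I$ for all $f\in I$ and all $s$.
\end{defi}

Examples are $X=Y$ and the subschemes defined by the square of an ideal. The point of the definition is that the closed tube of radius $r$ of a minimal embedding is stable under translations of a radius slightly larger than $r$.

\begin{theo}\label{Minimal:t}
Let $\fY$ be smooth over $A$ and let $X\hookrightarrow\fY\otimes\Fp$ be a minimal embedding of finite presentation. For every $m\geq1$ and every isocrystal $\calM$ of level $m+1$, the morphism
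$$c_m\colon R\Gamma((X/A)^{(m)}_\conv,\calM)\to R\Gamma_\dR([X]^{(m)},\calM)$$
is a quasi-isomorphism.
\end{theo}
\begin{proof}
Since $c_m$ comes from a morphism of complexes of sheaves on $\fY$, we may assume that $\fY=\Spf(R)$ has \'etale coordinates $t=(t_1,\dots,t_d)$ and that $I=(p,f_1,\dots,f_h)$. Choose $N\geq2$ such that $(\partial f_k/\partial t_s)^N\in I$ for all $k,s$. In Notation \ref{Banach:n}, choose $r<r'<r^{1-1/N}$.

Write $E=E_m$ and let $E(n)$ be the coproduct of $n+1$ copies of $E$ among enlargements of level $m$. It carries points $y_0,\dots,y_n$ of $\fY$. By Lemma \ref{Poincare:l}, we have $E(n)=E\cotimes D_m^{\otimes dn}$ in the variables $y_k(t)-y_0(t)$, and $E$ maps to every enlargement of level $m$. So the presheaf cohomology of any $\calF$ on $\calX_m$ is computed by $\calF(E(\bullet))$ \stack{07JM}. For $\calM$ and $\calL^j_m(\calM)$ this is also the sheaf cohomology, by Propositions \ref{Acyclic:p} and \ref{Linearisation:p}.

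\medskip

\textit{Step 1: reduction to degree zero.} For an enlargement $B$ of level $m$, let $V(B)\coloneqq B\{\xi\}\subseteq L_m(B)[\frac1p]$, with $\xi=z(t)-b$ as in Lemma \ref{Poincare:l}. By Lemma \ref{Banach:l}(2), it does not depend on $b$, so it is functorial in $B$. By Lemma \ref{Banach:l}(3), tensoring its de Rham complex with $\calM(B)$ gives a resolution of the presheaf $\calM$. This resolution maps to $\calL^\bullet_m(\calM)$, compatibly with the augmentations. The $dt_s$ trivialise the differentials, so in each degree this map is a finite sum of copies of the map in degree $0$. Putting $V^n\coloneqq V(E(n))$, we are reduced to showing that
\begin{equation}\label{Goal:eq}
\calM(E(\bullet))\otimes_{E(\bullet)}V^\bullet\to\calL^0_m(\calM)(E(\bullet))
\end{equation}
is a quasi-isomorphism.

\medskip

\textit{Step 2: the map $z\colon R\to V^0=E\{\xi\}$ extends continuously to $E[\frac1p]$.} Here we take $b=y_0(t)$. By Lemma \ref{Lifting:l}, there is a unique $A$-algebra map $R\to R[[\xi]]$ which sends $t$ to $t+\xi$ and is the identity modulo $\xi$. By the uniqueness in the same lemma, $z$ is induced by this map. Thus, for $f\in R$,
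$$z(f)=f+\sum_s\frac{\partial f}{\partial t_s}\,\xi_s+\sum_{|\alpha|\geq2}f_{[\alpha]}\xi^\alpha,\qquad f_{[\alpha]}\in R.$$
In $E[\frac1p]$ the elements of $I$ have spectral radius at most $r$. So $\delta_k\coloneqq z(f_k)-f_k$ has spectral radius at most $\max(r^{1/N}r',r'^2)<r$ in $V^0$. Since $r^{p^m}=|p|$, the element $\delta_k^{p^m}/p$ is power-bounded. Therefore
$$\frac{z(f_k)^{p^m}}{p}\in\frac{f_k^{p^m}}{p}+\frac{\delta_k^{p^m}}{p}+\Z[f_k,\delta_k]$$
is power-bounded as well. As $z(R)$ is bounded and there are finitely many $f_k$, the map $z$ is bounded on $R[f_1^{p^m}/p,\dots,f_h^{p^m}/p]$. It thus extends to the completion $E$ of this ring.

\medskip

\textit{Step 3: change of base point.} Let $\sigma$ be the continuous algebra endomorphism of $E\{\xi\}$ which is $z$ on $E$ and sends $\xi$ to $-\xi$. The same formula defines an endomorphism of $R[[\xi]]$, whose square fixes $t$ and $\xi$ and is the identity modulo $\xi$. By Lemma \ref{Lifting:l} this square is the identity. Since $R[\frac1p][\xi]$ has dense image in $E\{\xi\}$, we get $\sigma^2=1$.

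We have $V^n=V^0\cotimes_{\Qp}Z^n_d$, so $\sigma\otimes1$ is an isomorphism
$$E[\tfrac1p]\cotimes_{\Qp}C^n_d\iso V^n,\qquad e\mapsto z(e),\quad\eta_k\mapsto y_k(t)-z(t).$$
The formula shows that these isomorphisms are cosimplicial on $R[\frac1p][\eta_0,\dots,\eta_n]$, hence everywhere by density. By Proposition \ref{Contractible:p}, the map $z\colon E[\frac1p]\to V^\bullet$ is an $E$-linear homotopy equivalence, where $E$ acts on $V^\bullet$ through $z$.

\medskip

\textit{Step 4: the coefficients.} By Lemma \ref{Banach:l}(1), $V^n$ is an algebra over $L_{m+1}(E(n))$. This enlargement of level $m+1$ receives morphisms from $E(n)$ and, through $z$, from $E_{m+1}$. The resulting map $E_{m+1}\to V^n$ factors through the map $z\colon E\to V^n$ of Step 2, by density. The crystal property at level $m+1$ therefore gives cosimplicial isomorphisms
$$\calM(E(\bullet))\otimes_{E(\bullet)}V^\bullet=\calM(E_{m+1})\otimes_{E_{m+1},z}V^\bullet=\calM(E)\otimes_{E,z}V^\bullet.$$
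By Step 3, the map $z^*$ from $\calM(E)$ to the source of \eqref{Goal:eq} is a quasi-isomorphism. Its composition with \eqref{Goal:eq} is the quasi-isomorphism of Proposition \ref{Linearisation:p}. Hence \eqref{Goal:eq} is a quasi-isomorphism.
\end{proof}

\begin{coro}\label{Smooth:c}
Let $X$ be smooth over $A/p$. For every convergent isocrystal $\calM$ and every $m\geq1$, restriction gives a quasi-isomorphism
$$R\Gamma((X/A)_\conv,\calM)\iso R\Gamma((X/A)^{(m)}_\conv,\calM).$$
\end{coro}
\begin{proof}
By Lemma \ref{Limit:l}, it suffices to treat the restriction from level $m+1$ to level $m$. This question is Zariski local on $X$, so we may assume $X=\fY\otimes\Fp$ with $\fY$ smooth. This embedding is minimal and all its tubes equal $\fY$. Apply Theorem \ref{Minimal:t} at both levels.
\end{proof}

\begin{prop}\label{Converse:p}
Let $A=W(k)$ with $k$ a perfect field, and let $\fY$ be smooth and affine. If the embedding $X\hookrightarrow\fY\otimes\Fp$ is not minimal, then for $\calM=\calO^+[\frac1p]$ the map $H^1(c_m)$ is not surjective for any $m\geq1$.
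\end{prop}
\begin{proof}
There are $f\in I$ and a closed point $x\in X$ with $df(x)\neq0$. With the $e_n$ of level $m$, consider the closed form
$$\omega=\sum_{j\geq m}p^je_{p^j-1}(f)\,df\in E^1_m.$$
Let $k'$ be the residue field of $x$. Near $x$, complete $f$ to \'etale coordinates $f,t_2,\dots,t_d$. After base change to $W(k')$, the equations $t_s=[t_s(x)]$ for $s\geq2$ define a smooth formal curve $\mathfrak{Z}$ with \'etale coordinate $f$. We obtain a morphism of pairs $(\Spec(k'),\mathfrak{Z})\to(X,\fY)$ over $A$.

By Lemma \ref{Lifting:l}, $(\Spec(k')/A)^{(m)}_\conv=\Spf(W(k'))$, which has no $H^1$. By Lemma \ref{Poincare:l}, the tube of $\Spec(k')$ in $\mathfrak{Z}$ is the formal spectrum of $W(k')\cotimes D_m$, with $\xi=f$. If $[\omega]$ were in the image of $H^1(c_m)$, its pullback to this tube would be exact after inverting $p$, by functoriality. But its formal primitive is $p\sum_{j\geq m}e_{p^j}(\xi)$, whose coefficients do not tend to zero.
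\end{proof}

\end{document}
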